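# A short proof of the bicriteria approximation for degree-bounded directed Steiner tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kortsarz, Laekhanukit, Li, Vaz and Xian gave a randomized $(O(\log n\log k),O(\log^2 n))$-bicriteria approximation for degree-bounded directed Steiner tree in time $n^{O(\log n)}$. We give a short elementary proof of a stronger statement: a deterministic $(O(\log^2k),O(\log^2k))$-approximation in time $n^{O(\log k)}$. The algorithm grows one tree greedily. Its analysis is one induction followed by a harmonic sum.

## 1. Introduction

We are given a digraph $G=(V,E)$ on $n$ vertices, arc costs $c\ge0$, a root $r$, a set $K\subseteq V\setminus\{r\}$ of $k\ge2$ terminals, and integer bounds $d_v\ge 0$. (The case $k=1$ is a shortest-path problem.)

A *tree* is an out-arborescence in $G$ rooted at $r$. For a subgraph $F$, let $\deg_F(v)$ be the number of its arcs leaving $v$. A tree is *feasible* if it contains $K$ and $\deg_F(v)\le d_v$ for all $v$. We assume that a feasible tree exists, and write $\mathrm{opt}$ for the least cost of one. An *$(\alpha,\beta)$-approximation* finds a tree containing $K$, of cost at most $\alpha\cdot\mathrm{opt}$, in which each $v$ has degree at most $\beta d_v$.

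### Previous results

The main theorem of Guo et al. [8, Theorem 1.1] is a randomized $(O(\log n\log k),O(\log^2n))$-approximation in time $n^{O(\log n)}$. They remark that a $\log\log n$ factor can be saved with more time.

Their proof makes the graph binary and encodes decompositions of solutions as "state trees" that record portals and their degrees. It embeds all state trees in one quasi-polynomial tree and rounds a linear program on it. Coverage follows from the Garg–Konjevod–Ravi analysis [5]. The degree bound needs a separate exponential-moment argument for the dependent rounding.

We know of no substantially different proof of that theorem. The closest later work is as follows.

- Dinitz, Kortsarz and Li [4] recast the rounding as a tree-labeling theorem, which is applied to graphs of bounded treewidth in [4, 9].
- Bamas, Li and Rohwedder [2] extend the LP method to dynamic programs with packing constraints. They note that this recovers the theorem up to logarithmic factors.
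- Kamali and Seyed-Javadi [10] combine height reduction, a density-based recursive greedy algorithm and an exponential load potential. They obtain a deterministic $O(\log^4k)$-approximation in time $n^{O(\log k)}$ for directed telephone multicast, a related problem without arc costs.

Without degree bounds, the best ratio in quasi-polynomial time is $O(\log^2k/\log\log k)$ [6, 7].

### Our result

Put $h=\lceil\log_{3/2}(2k)\rceil$ and $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$.

**Theorem 1.** *There is a deterministic algorithm, running in time $n^{O(\log k)}$ and polynomial space, that finds a tree $T$ containing $K$ with*
$$c(T)\le 6hH_k\cdot\mathrm{opt}\qquad\text{and}\qquad \deg_T(v)\le 9h\log_2(3k)\cdot d_v\quad\text{for all }v\in V.$$

Both factors are $O(\log^2k)$. Since $k\le n$, this implies [8, Theorem 1.1] in full. The proof is self-contained and uses no linear program, probability, degree gadgets or height reduction. In particular, it bypasses the multi-tree sampling statement [8, Theorem 2.4] through which the original proof passes. We do not treat the separate result of [8] on group Steiner tree in trees.

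The recursion we use is the recursive greedy method of Chekuri and Pál [3], in the tree form of Ghuge and Nagarajan [6], who introduced the set $Y$ of required vertices. Exponential load penalties are standard [1], and are used inside a recursive greedy algorithm in [10].

The new ingredient is an objective $\Phi_i$ that changes with the recursion level. It lets one induction (Lemma 3) control cost, degrees and coverage together. We also keep an actual tree at all times, so a new path creates branching only at its first vertex. This removes $n$ from the degree guarantee.

## 2. The algorithm

If $d_v=0$, delete the arcs leaving $v$ and reset $d_v=1$. This does not change the feasible trees, and $v$ will have degree $0$ in the output. So assume $d_v\ge1$ for all $v$.

For a tree $F$, define
$$w_F(v)=\Big(1+\frac1{2hd_v}\Big)^{\max\{\deg_F(v)-1,\,0\}}-1,$$
$$W(F)=2k+\sum_{v\in V}w_F(v),\qquad U(F)=|K\setminus V(F)|.$$
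Thus $W$ penalizes branching and $U$ counts missing terminals. Given parameters $\lambda,\mu>0$, define for $0\le i\le h$
$$\Phi_i(F)=c(F)+(2h-i)\,\mu W(F)+(i+1)\,\lambda U(F).$$

The following procedure takes a tree $F$ and a set $Y\subseteq V$. It either fails or returns a tree containing both.

> **$\mathrm{Grow}_i(F,Y)$.** Form these candidates:
>
> 1. The tree $F$ itself.
> 2. For each $u\in V(F)$ and $y\notin V(F)$, the tree $F\cup P$, where $P$ is a cheapest $u$–$y$ path meeting $F$ only in $u$, if such a path exists.
> 3. If $i\ge1$, for each $z\in V$ and $Z\subseteq Y$, the tree $F_2$ given by
> $$F_1=\mathrm{Grow}_{i-1}(F,Z\cup\{z\}),\qquad F_2=\mathrm{Grow}_{i-1}(F_1,Y\setminus Z),$$
> provided neither call fails.
>
> Among the candidates containing $Y$, return one that minimizes $\Phi_i$. Fail if there is none.

The outer loop takes a guess $B>0$ for the optimal cost.

> **$\mathrm{Run}(B)$.** Start with $F=\{r\}$. While $U(F)>0$, perform the following *round*:
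>
> 1. Set $\mu=B/W(F)$ and $\lambda=2B/U(F)$. These values stay fixed throughout the round.
> 2. Compute $F'=\mathrm{Grow}_h(F,\emptyset)$.
> 3. If $\Phi_h(F')<\Phi_h(F)$, replace $F$ by $F'$. Otherwise abort.
>
> Return $F$.

The algorithm calls $\mathrm{Run}(jc_e)$ for every arc $e$ with $c_e>0$ and every $j\in\{1,\dots,n\}$. It also calls $\mathrm{Run}(1)$ on the subgraph of zero-cost arcs. It outputs the cheapest tree returned.

## 3. The induction

Fix an optimal tree $T^*$ whose leaves are all terminals. Its *nodes* are $r$, the terminals, and the vertices with at least two children. There are at most $k-1$ vertices of the last kind. The nodes cut $T^*$ into directed paths, which we call *segments*. Each node other than $r$ is the end of exactly one segment, so there are fewer than $2k$ segments.

A *piece* $A$ is a nonempty set of segments whose union is an arborescence, with any root. We identify $A$ with this union, but write $|A|$ for its number of segments. The *nodes of $A$* are the endpoints of its segments.

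We first recall the folklore separator lemma.

**Lemma 2.** *A piece $A$ with $m\ge2$ segments can be partitioned into pieces $A_1,A_2$, each with at most $2m/3$ segments, such that $A_1$ has the same root as $A$ and the root of $A_2$ is a node of $A_1$.*

*Proof.* A *branch* at a node $z$ is a segment of $A$ starting at $z$, together with all segments of $A$ below it. A *bush* is a nonempty union of branches at one node. Since $A$ is a bush, we can take a smallest bush $A_2$ with at least $m/3$ segments.

If $A_2$ has several branches, it is the union of two smaller bushes, so $|A_2|<2m/3$. Otherwise, deleting its first segment leaves a smaller bush or nothing, so $|A_2|\le\lceil m/3\rceil\le2m/3$. Take $A_1=A\setminus A_2$. ∎

For the rest of this section, fix $\lambda,\mu>0$. Let $t_F(A)$ be the number of segments of $A$ that end at a terminal outside $F$. Define the *price* of a piece $A$ at a tree $F$ by
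$$p_F(A)=c(A)+\mu\Big(|A|+\sum_{v}\frac{\deg_A(v)}{d_v}\,w_F(v)\Big)-\lambda\,t_F(A).$$
The price is additive over the segments of $A$.

Put $D(F)=\mu W(F)-\lambda U(F)$, so that
$$\Phi_i=\Phi_{i-1}-D.$$
As $F$ grows, no weight $w_F(v)$ decreases and $U(F)$ does not increase. Hence $D(F)$ does not decrease. Its growth also bounds the growth of every price:
$$p_{F'}(A)-p_F(A)\le D(F')-D(F)\qquad\text{for trees }F\subseteq F'.\tag{1}$$
Indeed, $\deg_A(v)\le d_v$, so the sum over $v$ in the price rises by at most $W(F')-W(F)$. Distinct segments have distinct ends, so $t_F(A)-t_{F'}(A)\le U(F)-U(F')$.

This explains the choice of $\Phi_i$. The first recursive call raises the prices seen by the second, and subtracting one copy of $D$ per level pays for the rise.

**Lemma 3.** *Let $0\le i\le h$. Let $A$ be a piece with $|A|\le(3/2)^i$, let $F$ be a tree containing the root of $A$, and let $Y$ be a set of nodes of $A$. Then $\mathrm{Grow}_i(F,Y)$ returns a tree $F'$ with*
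$$\Phi_i(F')-\Phi_i(F)\le p_F(A).\tag{2}$$

*Proof.* We use induction on $|A|$. Since the procedure minimizes $\Phi_i$, it suffices to exhibit one candidate that contains $Y$ and satisfies (2).

*Case $|A|=1$.* Here $A$ is a path from some $x\in V(F)$ to some $y$, and $Y\subseteq\{x,y\}$. If $y\in V(F)$, then $t_F(A)=0$, so $p_F(A)\ge0$ and the candidate $F$ works.

Otherwise, let $u$ be the last vertex of $A$ that lies in $F$. The part of $A$ from $u$ to $y$ meets $F$ only in $u$. So there is a candidate $F'=F\cup P$, where $P$ is a $u$–$y$ path with $c(P)\le c(A)$. It contains $Y$, and $U(F)-U(F')\ge t_F(A)$.

The new vertices have degree at most one, so only the weight of $u$ can change. Therefore
$$2h\big(W(F')-W(F)\big)\le\frac{1+w_F(u)}{d_u}\le |A|+\frac{\deg_A(u)}{d_u}\,w_F(u),$$
using $|A|=\deg_A(u)=1\le d_u$. These bounds on $c$, $U$ and $W$ give $\Phi_0(F')-\Phi_0(F)\le p_F(A)$. This implies (2), because $\Phi_i=\Phi_0-iD$ and $D(F')\ge D(F)$.

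*Case $|A|\ge2$.* Here $i\ge1$. Split $A$ into $A_1,A_2$ by Lemma 2, so that each has at most $(3/2)^{i-1}$ segments. Let $z$ be the root of $A_2$, and let $Z$ consist of the members of $Y$ that are nodes of $A_1$. Consider the two recursive calls for this $z$ and $Z$.

The set $Z\cup\{z\}$ consists of nodes of $A_1$, so the induction hypothesis applies to the first call, with the piece $A_1$. Its output $F_1$ contains the root $z$ of $A_2$, and $Y\setminus Z$ consists of nodes of $A_2$. So the hypothesis also applies to the second call, with the piece $A_2$. The resulting candidate $F_2$ contains $Y$, and
$$
\begin{aligned}
\Phi_{i-1}(F_2)-\Phi_{i-1}(F)&\le p_F(A_1)+p_{F_1}(A_2)&&\text{by induction}\\
&\le p_F(A)+D(F_1)-D(F)&&\text{by (1) and additivity}\\
&\le p_F(A)+D(F_2)-D(F)&&\text{since }F_1\subseteq F_2.
\end{aligned}
$$
As $\Phi_i=\Phi_{i-1}-D$, this is (2) for $F_2$. ∎

## 4. Proof of Theorem 1

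**A run with $B\ge\mathrm{opt}$ does not abort.** Consider a round starting from $F$. We have $|T^*|<2k\le(3/2)^h$, $\deg_{T^*}(v)\le d_v$ and $t_F(T^*)=U(F)$. Lemma 3 with $A=T^*$ and $Y=\emptyset$ gives
$$\Phi_h(F')-\Phi_h(F)\le p_F(T^*)<\mathrm{opt}+\mu W(F)-\lambda U(F)=\mathrm{opt}+B-2B\le0.$$

**Bounds for any run that does not abort.** Let $T$ be the tree returned. In each round, dividing the inequality $\Phi_h(F')<\Phi_h(F)$ by $B$ and using $2(h+1)\le3h$ gives
$$\frac{c(F')-c(F)}{B}+h\,\frac{W(F')-W(F)}{W(F)}<3h\,\frac{U(F)-U(F')}{U(F)}.\tag{3}$$
The second fraction is at least $\ln W(F')-\ln W(F)$, and the third is at most $H_{U(F)}-H_{U(F')}$. Initially $c=0$, $W=2k$ and $U=k$. Summing over the rounds therefore yields
$$\frac{c(T)}{B}+h\ln\frac{W(T)}{2k}\le3hH_k.$$
Both terms on the left are nonnegative, and $H_k\le1+\ln k$. Hence
$$c(T)\le3hH_kB\qquad\text{and}\qquad W(T)\le2k\,e^{3H_k}\le(3k)^4.\tag{4}$$

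**Degrees.** Since $(1+1/x)^x\ge2$ for $x\ge1$, every returned tree $T$ and every vertex $v$ satisfy
$$2^{(\deg_T(v)-1)/(2hd_v)}\le1+w_T(v)\le W(T)\le(3k)^4.$$
Thus $\deg_T(v)\le1+8h\log_2(3k)\,d_v\le9h\log_2(3k)\,d_v$.

**Cost.** If $\mathrm{opt}=0$, the zero-cost subgraph is a feasible instance, so the run on it returns a tree of cost $0$. Otherwise, let $e$ be a most expensive arc of $T^*$. Then $c_e\le\mathrm{opt}\le nc_e$, so some guess $B=jc_e$ lies in $[\mathrm{opt},2\,\mathrm{opt}]$. That run does not abort, and by (4) its tree costs at most $6hH_k\cdot\mathrm{opt}$.

**Time and space.** There are polynomially many runs. The left side of (3) is nonnegative, so each completed round adds a terminal, and a run has at most $k$ rounds.

The set $Y$ grows by at most one vertex per recursion level, so $|Y|\le h$. Each call of Grow thus makes at most $2n\cdot2^h=n^{O(1)}$ recursive calls and does polynomial work besides. The recursion depth is $h$, so the total number of operations is $n^{O(h)}=n^{O(\log k)}$. For rational inputs, all numbers have polynomial bit length. Evaluating the recursion depth first takes polynomial space. ∎
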